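\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\one}{\boldsymbol{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Positive inertia is not polynomially bounded\\ by negative inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n^+(G)$ and $n^-(G)$ count the positive and the negative adjacency eigenvalues of a graph $G$. Akbari, Elphick, Kumar, Pragada and Tang [\emph{Discrete Math. 349 (2026) 114953}] conjectured a quadratic bound for $n^+$ in terms of $n^-$, and asked whether some polynomial bound holds. Chen and Li gave graphs exceeding the conjectured value by one, and Elphick, Kumar, Pragada and Spier obtained superquadratic growth. We show that no polynomial bound holds: for an absolute constant $c>0$ and every large $k$, there is a connected reduced graph $G_k$ with
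\[
 n^-(G_k)=k,\qquad n^+(G_k)\ge k^{(\log\log k)^c}.
\]
We also improve the known exponential upper bound on $n^+$ to $2^{O(\sqrt k\log^2k)}$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and logarithms are to base $2$. The \emph{inertia} $\operatorname{In}(G)=(n^+(G),n^0(G),n^-(G))$ records how many eigenvalues of the adjacency matrix $A(G)$ are positive, zero and negative. We call $G$ \emph{nonsingular} if $n^0(G)=0$, and \emph{reduced} if the rows of $A(G)$ are nonzero and distinct. Nonsingular graphs are therefore reduced. The symbols $\one$, $I$ and $J$ stand for the all-ones vector, the identity matrix and the all-ones matrix, and $[a]=\{1,\dots,a\}$. Our subject is the function
\[
 p(k)=\max\{n^+(G):n^-(G)\le k\}.
\]

Torga\v{s}ev showed that $p(k)$ is finite \cite{T85}, found that its first three values are $1,3,6$, and asked how fast it grows \cite{T92}. Guided by the absolute bound for strongly regular graphs, Akbari, Elphick, Kumar, Pragada and Tang \cite{AEKPT} conjectured that $p(k)\le\binom{k+1}2$. Chen and Li \cite{CL} refuted this with reduced graphs $W_k$ of inertia $\bigl(\binom k2+1,0,k-1\bigr)$ for $k\ge5$. As noted in \cite{EKPS}, these graphs also occur in earlier work of Charles, Farber, Johnson and Kennedy-Shaffer \cite{CFJK}.

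Elphick, Kumar, Pragada and Spier \cite{EKPS} then proved that $p(k)=\Omega(k^{7/3})$, which settled a problem of Mohar. Their graphs come from a Boolean polynomial in seven variables with no negative coefficient in degree above three. They also report, without details, polynomials that give the exponent $8/3$. The known upper bounds rest on Ramsey's theorem and are exponential in $k$; see \cite{ACK,AEKPT,CFJK}. The following question was posed in \cite{AEKPT} and left open in \cite{EKPS}.

\begin{pro}[\cite{AEKPT}]\label{problem}
Is $p(k)$ bounded above by a polynomial in $k$?
\end{pro}

We answer Problem~\ref{problem} in the negative, and we also show that $p(k)$ is subexponential. Precisely, there are absolute constants $c,C>0$ such that
\begin{equation}\label{main}
 k^{(\log\log k)^c}\le p(k)\le 2^{C\sqrt k\log^2k}
\end{equation}
for all large $k$. The lower bound is Theorem~\ref{lower}, and the upper bound is Theorem~\ref{upper}.

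For the lower bound we use the passage from Boolean polynomials to graphs given in \cite{EKPS}. The new part is the construction of the polynomials. In Section~\ref{families} we allow arbitrary integer values, and build many polynomials that have the required signs and pairwise disjoint supports. In Section~\ref{graphs} we use them to add variables to a Boolean polynomial while hardly raising the degree of its negative terms. Section~\ref{upsec} is independent of these two sections.

\section{Polynomials with disjoint supports}\label{families}

By a \emph{polynomial on} a finite set $V$ we mean a function $f:\{0,1\}^V\to\mathbb Z$. It has a unique expansion $f=\sum_{S\subseteq V}c_Sz^S$, where $z^S=\prod_{i\in S}z_i$ and $c_S\in\mathbb Z$. It is \emph{Boolean} if its values lie in $\{0,1\}$. The norm $\|f\|=\sum_S|c_S|$ is submultiplicative and bounds every $|f(z)|$. We write $f\succeq g$ if $f-g$ has no negative coefficient. Such inequalities may be added, and they may be multiplied by any $h\succeq0$.

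Call $f$ \emph{$r$-positive} if
\[
 f(\one)=0\qquad\text{and}\qquad f\succeq z^V-E\ \text{ for some polynomial $E$ with }\deg E\le r.
\]
In this case let $-Q$ be the sum of the negative terms of $f-z^V$, and put $P=f+Q$. Then
\begin{equation}\label{standard}
 f=P-Q,\qquad P\succeq z^V,\qquad Q\succeq0,\qquad \deg Q\le r,\qquad \|Q\|\le\max\{\|f\|,2\}.
\end{equation}
The last bound holds because the coefficients of $f-z^V$ sum to $-1$, so that $2\|Q\|=\|f-z^V\|+1$. Whenever we write $f=P-Q$, we mean this decomposition.

An \emph{$(N,\varepsilon)$-family of size $m$} consists of $N$ polynomials $f_1,\dots,f_N$ on an $m$-set, each $\varepsilon m$-positive and of norm at most $2^m$, such that $f_if_j=0$ for $i\ne j$. A \emph{$\delta$-annihilator} of the family is a polynomial $u$ on the same set with
\[
 u(\one)=1,\qquad uf_i=0\ \text{ for all }i,\qquad \deg u\le\delta m,\qquad \|u\|\le2^m.
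\]

To \emph{blow up by $t$} is to replace every variable by a product of $t$ new variables, using disjoint blocks. This preserves values, norms and the relation $\succeq$, and it multiplies degrees and the number of variables by $t$. So it keeps $N,\varepsilon,\delta$ unchanged, and it turns a norm bound $2^{tm}$ into the bound required above. We write $f(C)$ for a copy of $f$ on a set $C$ of variables.

\begin{prop}\label{one}
For every integer $a\ge2$ there is a $(1,1/a)$-family of size $2^{O(a^3)}$ with a $(1/a)$-annihilator.
\end{prop}

\begin{proof}
Suppose that $f$ is a $(1,1/a)$-family of size $m$ with a $(D/m)$-annihilator $u$, where $D\in[m]$. To begin with, we take $f=z_1-1$, $u=z_1$ and $m=D=1$. We shall increase $m/D$ by $1/(a-1)$ while multiplying $m$ by at most $2a^2$. Doing this $(a-1)^2$ times proves the proposition.

Blow up $f$ and $u$ by $2$. For each $2$-subset $e$ of $[a]$, take copies $f_e=P_e-Q_e$ and $u_e$ of the results on a set $X_e$ of $2m$ variables. Take also sets $Y_1,\dots,Y_a$ of $D$ variables each. All these sets are disjoint, and their union $V$ has size
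\[
 m'=a(a-1)m+aD,\qquad a^2\le m'\le a^2m.
\]
Put $x_e=z^{X_e}$, $y_i=z^{Y_i}$ and
\[
 U=\prod_{e=\{i,j\}}\bigl(u_e-(1-y_i)(1-y_j)\bigr).
\]
Then $U(\one)=1$. Each factor has degree at most $2D$, so $\deg U\le D':=a(a-1)D$. Note that $m'/D'=m/D+1/(a-1)$.

Let $e=\{i,j\}$. The factor of $U$ indexed by $e$ vanishes wherever $y_if_e\ne0$, since there $u_e=0$ and $y_i=1$. It also vanishes wherever $x_e(1-y_i)(1-y_j)\ne0$, since there $u_e=1$ and $y_i=y_j=0$. Hence $U$ annihilates the left sides of the two inequalities
\begin{align}
 y_if_e&\succeq y_ix_e-y_iQ_e,\label{rule1}\\
 x_e(1-y_i)(1-y_j)+(y_i+y_j)f_e&\succeq y_iy_jx_e-(y_i+y_j)Q_e,\label{rule2}
\end{align}
both of which follow from $f_e\succeq x_e-Q_e$. We read them as rewriting rules
\[
 Hy_ix_e\to Hy_iQ_e,\qquad Hy_iy_jx_e\to Hy_iQ_e+Hy_jQ_e\qquad(H\succeq0).
\]
The \emph{witness} of a step is $H$ times the left side of \eqref{rule1} or \eqref{rule2}.

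For nonempty $S\subseteq[a]$, set
\[
 T_S=\prod_{i\in S}y_i\prod_{e\subseteq S}x_e\prod_{e\not\subseteq S}Q_e.
\]
If $|S|\ge2$, choose distinct $i,j\in S$ and apply the second rule to $T_S$. In the term that has lost $y_j$, apply the first rule to $y_lx_{\{l,j\}}$ for each $l\in S\setminus\{i,j\}$. Treat the other term symmetrically. In fewer than $2a$ steps, $T_S$ becomes $T_{S\setminus\{j\}}+T_{S\setminus\{i\}}$. So in fewer than $a2^a$ steps, $T_{[a]}=z^V$ becomes a sum $E$ of terms $T_{\{i\}}$, and
\[
 \deg E\le D+\binom a2\frac{2m}a=\frac{m'}a.
\]

Let $F$ be the sum of all the witnesses. The inequalities telescope to $F\succeq z^V-E$. Also $UF=0$, which gives $F(\one)=0$. Each witness has norm at most $4\cdot2^{m\binom a2}\le4\cdot2^{m'/2}$, so
\[
 \|F\|\le4a2^a2^{m'/2}\le2^{2m'},\qquad \|U\|\le(2^m+4)^{\binom a2}\le2^{2m'}.
\]
Blowing up $F$ and $U$ by $2$ completes the step.
\end{proof}

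The support of an annihilator has room for one more member of the family.

\begin{prop}\label{many}
For all integers $a\ge2$ and $N\ge1$ there is an $(N,N/a)$-family of size $2^{O(Na^3)}$ with an $(N/a)$-annihilator.
\end{prop}

\begin{proof}
Let $g$ and its annihilator $v$, of size $s=2^{O(a^3)}$, be given by Proposition~\ref{one}. They settle the case $N=1$. Suppose that $f_i=P_i-Q_i$ $(i\in[N])$ and $u$, of size $m$, settle the case $N$. Blow up $g$ and $v$ by $m$, keeping their names, and write $g=P-Q$.

Let $V$ be the union of disjoint $m$-sets $C_1,\dots,C_{as}$, called cells, and put $m'=asm$. For $l\in[a]$ let $X_l=C_{(l-1)s+1}\cup\dots\cup C_{ls}$. Define
\begin{align*}
 F_i&=\sum_{j=1}^{as}Q_i(C_1)\cdots Q_i(C_{j-1})\,f_i(C_j)\,z^{C_{j+1}\cup\dots\cup C_{as}}\qquad(i\in[N]),\\
 F_{N+1}&=\sum_{l=1}^{a}Q(X_1)\cdots Q(X_{l-1})\,g(X_l)\Bigl(z^{X_{l+1}\cup\dots\cup X_a}-\prod_{j>ls}u(C_j)\Bigr),\\
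 U&=\prod_{j=1}^{as}u(C_j)\prod_{l=1}^av(X_l).
\end{align*}
Then $U(\one)=1$ and $\deg U\le(N+1)m'/a$. Moreover $U$ annihilates every summand of every $F_i$, $i\in[N+1]$. In particular $F_i(\one)=0$.

For $i\le N$, the inequalities $f_i(C_j)\succeq z^{C_j}-Q_i(C_j)$ telescope to $F_i\succeq z^V-\prod_jQ_i(C_j)$. Now multiply out the bracket in $F_{N+1}$. In the same way, the terms without the product over $j>ls$ have sum $\succeq z^V-\prod_lQ(X_l)$. The $l$th of the other terms has degree at most
\[
 (l-1)\frac{sm}a+sm+(a-l)s\frac{Nm}a\le\frac{N+1}a\,m'.
\]
Thus $F_1,\dots,F_{N+1}$ are all $((N+1)m'/a)$-positive.

To compare supports, fix $z\ne\one$, and let $w$ be its restriction to the last cell on which it is not all ones. Let $i\le N$. If the $j$th summand of $F_i$ is nonzero at $z$, then that cell is $C_j$, because $f_i(\one)=0$. So $f_i(w)\ne0$. If the $l$th summand of $F_{N+1}$ is nonzero at $z$, then $z$ is not all ones after $X_l$, as otherwise the bracket is $1-1$. The bracket is then $-\prod_{j>ls}u(C_j)$, so $u(w)\ne0$. At most one of $f_1(w),\dots,f_N(w),u(w)$ is nonzero. Hence $F_1,\dots,F_{N+1}$ have disjoint supports.

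Finally, $\|F_i\|\le as2^{m'}$ for $i\le N$, $\|F_{N+1}\|\le2a2^{as+m'}$ and $\|U\|\le2^{as+m'}$. These bounds are at most $2^{3m'}$, so a blow-up by $3$ settles the case $N+1$. The size has grown by the factor $3as=2^{O(a^3)}$.
\end{proof}

Proposition~\ref{many} would suffice for Problem~\ref{problem}. For the rate in \eqref{main} we need families whose size is nearly proportional to $\log N$.

\begin{prop}\label{square}
Let $a\ge6$ and $t\ge1$ be integers, and let $0<\varepsilon<1$. If there is an $(a^{4t},\varepsilon)$-family of size $m$, then there is an $(a^{2t^2},\varepsilon+1/a)$-family of size $2atm$.
\end{prop}

\begin{proof}
Since $\varepsilon<1$, the given polynomials are nonzero. Their supports are disjoint, so $a^{4t}\le2^m$ and hence $t\le m$. Put $L=at$. A \emph{label} is a triple $(c,i,S)$ with $c\in[a^{2t}]$, $i\in[t]$ and $S\in\binom{[L]}t$. As $t\binom Lt\le(2ea)^t\le a^{2t}$, we may assign distinct members $f_\lambda=P_\lambda-Q_\lambda$ of the family to the labels $\lambda$. Let $V$ be the union of disjoint $m$-sets $C_1,\dots,C_L$.

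Fix a word $\boldsymbol c=(c_1,\dots,c_t)\in[a^{2t}]^t$. A \emph{state} $\sigma$ consists of labels $\lambda_1,\dots,\lambda_l$, where $t\le l\le L$, and a $t$-set $S\subseteq[l]$, such that:
\begin{itemize}
\item $l\in S$, and the third entry of $\lambda_l$ is $S$;
\item the first two entries of the labels $\lambda_j$, $j\in S$, are $(c_1,1),\dots,(c_t,t)$ in some order.
\end{itemize}
For such a state and for $R\subseteq S$, put
\begin{gather*}
 H_\sigma=z^{C_{l+1}\cup\dots\cup C_L}\prod_{j\in[l]\setminus S}Q_{\lambda_j}(C_j),\qquad
 g_\sigma=H_\sigma\prod_{j\in S}f_{\lambda_j}(C_j),\\
 T_{\sigma,R}=H_\sigma\prod_{j\in R}Q_{\lambda_j}(C_j)\prod_{j\in S\setminus R}P_{\lambda_j}(C_j).
\end{gather*}
Every $T_{\sigma,R}\succeq0$, and therefore
\begin{equation}\label{state}
 g_\sigma=\sum_{R\subseteq S}(-1)^{|R|}T_{\sigma,R}\succeq T_{\sigma,\varnothing}-\sum_{R\ne\varnothing}T_{\sigma,R}.
\end{equation}

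Let $R\ne\varnothing$. If $l+|R|>L$, then only $t-|R|+L-l<t$ cells carry no factor $Q_\lambda$ in $T_{\sigma,R}$, so $\deg T_{\sigma,R}\le(\varepsilon+1/a)Lm$. Otherwise define a \emph{child} $\sigma'$ of $\sigma$ as follows. Put $S'=(S\setminus R)\cup\{l+1,\dots,l+|R|\}$. Append $|R|$ new labels, obtained from the labels $\lambda_j$, $j\in R$, by changing the third entry to $S'$. Then $\sigma'$ is a state. Since $P_\lambda(C)\succeq z^C$, we have $T_{\sigma',\varnothing}\succeq T_{\sigma,R}$.

Start from the state $\sigma_0$ with $l=t$, $S=[t]$ and $\lambda_i=(c_i,i,[t])$, for which $T_{\sigma_0,\varnothing}\succeq z^V$. It is the root of a tree of depth less than $L$ in which each node has fewer than $2^t$ children. Let $F_{\boldsymbol c}$ be the sum of $g_\sigma$ over this tree. Each $g_\sigma$ vanishes at $\one$, and summing \eqref{state} shows that $F_{\boldsymbol c}$ is $((\varepsilon+1/a)Lm)$-positive. Also $\|F_{\boldsymbol c}\|\le2^{tL}2^{mL}\le2^{2mL}$.

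Suppose that $g_\sigma(z)\ne0$. Then $C_l$ is the last cell on which $z$ is not all ones. As the $f_\lambda$ have disjoint supports, $z$ determines $\lambda_l$, then $S$, then the labels $\lambda_j$ for $j\in S$, and so the word $\boldsymbol c$. Hence the $a^{2t^2}$ polynomials $F_{\boldsymbol c}$ have disjoint supports. A blow-up by $2$ finishes the proof.
\end{proof}

\begin{cor}\label{supply}
There is an absolute integer $K\ge1$ with the following property. For all integers $h\ge4$, $4\le s\le2^{2^{h-2}}$ and $b\ge2^{h^K}s$, there is a $(3^s,2/h)$-family of size $b$.
\end{cor}

\begin{proof}
Put $a=h^2$ and $s_0=s$. While $s_j>4$, put $s_{j+1}=\lceil\sqrt{2s_j}\,\rceil$. Then $s_{j+1}\ge4$ and $2s_j\le s_{j+1}^2\le4s_j$, so $s_j\le4(s/4)^{2^{-j}}$. Since $5\le s_j\le8$ gives $s_{j+1}=4$, the sequence ends with $s_d=4$ for some $d\le h-1$.

Proposition~\ref{many}, with $a^{17}$ in place of $a$, gives an $(a^{16},1/a)$-family of size $m_0=2^{h^{O(1)}}$. Apply Proposition~\ref{square} with $t=s_d,\dots,s_1$ in turn, discarding surplus members. We obtain an $(a^{4s},(d+1)/a)$-family, and hence a $(3^s,1/h)$-family, of size
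\[
 m=m_0(2a)^ds_1\cdots s_d\le m_0(8a)^hs\le2^{h^K}s
\]
for a suitable $K$. Replace its variables by products over $m$ nonempty blocks of nearly equal size that partition a $b$-set. Degrees grow by a factor of at most $\lceil b/m\rceil\le2b/m$, and norms do not change.
\end{proof}

\section{The graphs \texorpdfstring{$G_k$}{Gk}}\label{graphs}

We first show that an integer can be stored as the top coefficient of a Boolean polynomial whose other terms have much lower degree.

\begin{prop}\label{store}
Let $|Y|=10b$, where $b\ge1$ is an integer. For each integer $t$ with $|t|\le2^b$ there is a Boolean polynomial $\beta_t$ on $Y$ with $\deg(\beta_t-tz^Y)\le9b$. We may take $\beta_0=0$.
\end{prop}

\begin{proof}
Identify $z$ with $\one-z\in\mathbb F_2^{10b}$, so that $z^Y$ is the indicator of the zero vector. View this space as a plane over the field of order $32^b$. Its lines through the origin are $32^b+1$ pairwise complementary $\mathbb F_2$-subspaces $L$. Their duals $L^\perp$, for the standard form on $\mathbb F_2^{10b}$, therefore meet pairwise only in zero. The indicator of $L$ is
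\[
 \chi_L=\frac1{|L^\perp|}\sum_{\xi\in L^\perp}\ \prod_{i:\,\xi_i=1}(2z_i-1),
\]
so $\deg\chi_L$ is at most the largest Hamming weight in $L^\perp$. At most $\sum_{i\le b}\binom{10b}i\le(10e)^b<28^b$ vectors have weight above $9b$, and each lies in at most one $L^\perp$. As $32^b-28^b\ge2^b$, we can choose $2^b+1$ of the subspaces, $L_0,\dots,L_{2^b}$, with $\deg\chi_{L_i}\le9b$. For $1\le t\le2^b$ put
\[
 \beta_{-t}=\sum_{i=1}^t\chi_{L_i}-tz^Y,\qquad \beta_t=1-\sum_{i=0}^t\chi_{L_i}+tz^Y.
\]
These are the indicators of $(L_1\cup\dots\cup L_t)\setminus\{0\}$ and of the complement of $L_0\cup\dots\cup L_t$.
\end{proof}

In the next step, each negative monomial of a Boolean polynomial receives its own member of a family. Disjointness of the supports keeps the result Boolean.

\begin{prop}\label{extend}
Let $F$ be a Boolean $r$-positive polynomial in $m$ variables with $\|F\|\le N$, where $N\ge2$. Suppose that there is an $(N,\varepsilon)$-family of size $b$, and that $r\ge11b$. Then there is a Boolean $(r+\varepsilon b)$-positive polynomial in $m+b$ variables.
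\end{prop}

\begin{proof}
Let $F$ have variables $z_v$, $v\in V$. Let the family $f_i=P_i-Q_i$ have variables $x_v$, $v\in X$, where $X\cap V=\varnothing$. By \eqref{standard},
\[
 F\succeq z^V-\sum_{i=1}^{N'}z^{S_i},\qquad N'\le N,\qquad |S_i|\le r,
\]
where the sets $S_i$ may repeat. Call $i$ \emph{large} if $|S_i|\ge10b$, and \emph{small} otherwise. For large $i$, choose $Y_i\subseteq S_i$ of size $10b$ and define
\[
 B_i(z,x)=z^{S_i\setminus Y_i}\,\beta_{f_i(x)}(z|_{Y_i}).
\]
This makes sense because $|f_i(x)|\le\|f_i\|\le2^b$. The polynomial $B_i$ is Boolean, and it vanishes whenever $f_i(x)=0$. Put
\[
 F'=F(z)\,x^X+\sum_{i\text{ large}}B_i.
\]
If $x=\one$, then $F'=F(z)$. If $x\ne\one$, then $x^X=0$ and at most one $B_i$ is nonzero. So $F'$ is Boolean and $F'(\one)=0$.

Write $B_i=z^{S_i}f_i(x)+E_i$. For each fixed $x$, Proposition~\ref{store} shows that $E_i$ has degree at most $|S_i|-10b+9b$ in $z$. There are only $b$ variables $x_v$, so $\deg E_i\le|S_i|\le r$. Since $z^{S_i}f_i\succeq z^{S_i}x^X-z^{S_i}Q_i$, the terms $z^{S_i}x^X$ with $i$ large cancel, and
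\[
 F'\succeq z^Vx^X-\sum_{i\text{ small}}z^{S_i}x^X-\sum_{i\text{ large}}\bigl(z^{S_i}Q_i-E_i\bigr).
\]
The first sum has degree less than $11b\le r$. The second has degree at most $r+\varepsilon b$.
\end{proof}

\begin{prop}\label{boolean}
For every sufficiently large integer $h$ there are integers $1\le r<m\le2^{h^{K+2}}$ with $m/r\ge h/13$, and a Boolean $r$-positive polynomial in $m$ variables.
\end{prop}

\begin{proof}
Put $B=(11+h)2^{h^K}$ and, for $0\le i\le h$,
\[
 m_i=(11+i)B^i,\qquad r_i=(11+2i/h)B^i.
\]
For large $h$ we have $m_i\le B^{h+1}\le2^{h^{K+2}}\le2^{2^{h-2}}$. We construct a Boolean $r_i$-positive polynomial $F_i$ in $m_i$ variables by induction. As $r_0=m_0$, we may take $F_0=0$.

Let $i<h$. By M\"obius inversion, the coefficient of $z^S$ in $F_i$ has absolute value at most $2^{|S|}$, so $\|F_i\|\le3^{m_i}$. Put $b=B^{i+1}\ge2^{h^K}m_i$. Blowing up $F_i$ by $B$ gives a Boolean $((11+2i/h)b)$-positive polynomial in $(11+i)b$ variables, with the same norm. Corollary~\ref{supply} provides a $(3^{m_i},2/h)$-family of size $b$. Proposition~\ref{extend} now yields $F_{i+1}$.

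The polynomial $F_h$ is as required, with $m=(11+h)B^h$ and $r=13B^h$.
\end{proof}

We need one standard fact; see also \cite[Section~2]{EKPS}. A real symmetric matrix has a nonsingular principal submatrix whose order is its rank. By interlacing, it follows that
\begin{equation}\label{core}
 \text{every graph has a nonsingular induced subgraph with the same $n^+$ and $n^-$.}
\end{equation}

\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that, for every sufficiently large $k$, some connected nonsingular graph $G_k$ satisfies
\[
 n^-(G_k)=k,\qquad n^+(G_k)\ge k^{(\log\log k)^c}.
\]
\end{thm}

\begin{proof}
Let $h=\bigl\lfloor(\tfrac12\log\log(k-1))^{1/(K+2)}\bigr\rfloor$, and take $m$, $r$ and $F=\sum_{S\subseteq[m]}c_Sz^S$ from Proposition~\ref{boolean}. Then $2^{m(r+1)}\le2^{m^2}\le k-1$. Hence $q=\lfloor(k-1)^{1/(r+1)}\rfloor$ is at least $2^m$.

As in \cite{EKPS}, define a graph $G$ on $[q]^m$ by joining $x$ and $y$ when $F(z)=1$, where $z_i=1$ if $x_i=y_i$ and $z_i=0$ otherwise. There are no loops, since $F(\one)=0$. As $F$ is Boolean,
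\[
 A(G)=\sum_Sc_S\bigotimes_{i=1}^mM_{S,i},\qquad
 M_{S,i}=\begin{cases}I_q,&i\in S,\\ J_q,&i\notin S.\end{cases}
\]
For $T\subseteq[m]$, let $\mathcal U_T$ be the tensor product whose $i$th factor is $\one^\perp\subseteq\mathbb R^q$ for $i\in T$ and $\langle\one\rangle$ otherwise. The whole space is the direct sum of the $\mathcal U_T$, and $\dim\mathcal U_T=(q-1)^{|T|}$. On $\mathcal U_T$ the matrix $A(G)$ acts as the scalar
\[
 \sum_{S\supseteq T}c_Sq^{m-|S|}.
\]
If $|T|>r$, this is positive, because $c_S\ge0$ for $|S|>r$ and $c_{[m]}\ge1$. Therefore
\[
 n^0(G)+n^-(G)\le2^mq^r\le q^{r+1}\le k-1.
\]
On the other hand, $k\le(q+1)^{r+1}\le q^{4r}$. With $c=1/(K+3)$ and $k$ large, we get
\[
 n^+(G)\ge q^m-k\ge k^{h/52}-k\ge k^{(\log\log k)^c}.
\]

By \eqref{core}, we may replace $G$ by a nonsingular graph. Now add a vertex $v$ adjacent to all the others, and then a leaf at $v$. The new adjacency matrix is congruent to $A(G)\oplus A(K_2)$, so the inertia increases by $(1,0,1)$. Doing this $k-n^-(G)\ge1$ times gives a connected graph $G_k$ as required.
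\end{proof}

\begin{rem}
In the language of \cite{EKPS}, Proposition~\ref{boolean} gives $(q,s)$-admissible polynomials with $q/s$ arbitrarily large. Since $G_k$ is nonsingular, the order of a graph is also not bounded by any polynomial in its number of nonpositive eigenvalues. Mohar's problem asked for a quadratic bound of this kind.
\end{rem}

\section{The upper bound}\label{upsec}

We first find two large vertex sets that are almost completely joined or almost not joined at all. The argument is the hyperplane rounding used by Rothvoss \cite{R} to prove a theorem of Lovett \cite{L} on matrices of low rank. It applies here because a bound on $n^-$ alone controls the sum of the absolute values of the eigenvalues.

\begin{prop}\label{pair}
For $k\ge1$ and $0<\eta\le1/2$ there is $\rho=2^{-O(\sqrt k\log(1/\eta))}\le1/2$ with the following property. Every graph $H$ of order $n\ge4$ with $n^-(H)\le k$ has disjoint vertex sets $X,Y$, each of size at least $\rho n$, such that the edge density between $X$ and $Y$ is at most $\eta$ or at least $1-\eta$.
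\end{prop}

\begin{proof}
The matrix $M=2A(H)-J$ has entries $\pm1$, negative trace and at most $k+1$ negative eigenvalues. Its eigenvalues $\mu_i$ satisfy $\sum\mu_i^2=n^2$. Put $\gamma=4\sqrt{k+1}$. By the Cauchy--Schwarz inequality,
\[
 \sum_i|\mu_i|\le2\sum_{\mu_i<0}|\mu_i|\le\gamma n/2.
\]
Take corresponding orthonormal eigenvectors $\phi_i$, and for each vertex $x$ let
\[
 a_x=\bigl(|\mu_i|^{1/2}\phi_i(x)\bigr)_i,\qquad b_x=\bigl(\operatorname{sgn}(\mu_i)|\mu_i|^{1/2}\phi_i(x)\bigr)_i.
\]
Then $\langle a_x,b_y\rangle=M_{xy}$, $|a_x|=|b_x|$ and $\sum_x|a_x|^2\le\gamma n/2$. So at least $n/2$ vertices have $|a_x|^2\le\gamma$. Among them choose disjoint sets $X_0,Y_0$ of size $\lfloor n/4\rfloor\ge n/8$. After scaling by $\gamma^{-1/2}$ and adding one new coordinate for each side, we have unit vectors $a'_x$ $(x\in X_0)$ and $b'_y$ $(y\in Y_0)$ with $\langle a'_x,b'_y\rangle=M_{xy}/\gamma$. Negating all the $b'_y$ if necessary, we may assume that at least half of these inner products are $1/\gamma$. Call those pairs good, and the other pairs in $X_0\times Y_0$ bad. The bad pairs are either exactly the edges or exactly the non-edges.

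A standard Gaussian vector has positive inner product with both $a'_x$ and $b'_y$ with probability $(1+\theta)/4$ for a good pair and $(1-\theta)/4$ for a bad pair, where
\[
 \theta=\frac2\pi\arcsin\frac1\gamma\ge\frac1{2\gamma}.
\]
Take $T=\lceil2\gamma\ln(2/\eta)\rceil$ independent Gaussian vectors, so that $(1-\theta)^T\le\eta/2$. Let $X\subseteq X_0$ and $Y\subseteq Y_0$ consist of the vertices whose vectors have positive inner product with all of them. If $X\times Y$ contains $N_+$ good and $N_-$ bad pairs, then
\[
 \mathbb E\,[N_+-N_-/\eta]\ge4^{-T}\bigl(\tfrac12-\tfrac14\bigr)|X_0||Y_0|.
\]
For some outcome, therefore, $N_-\le\eta|X||Y|$ and $|X||Y|\ge4^{-T-1}|X_0||Y_0|$. We may take $\rho=4^{-T-1}/8$.
\end{proof}

We combine this with a recursion in the manner of Erd\H{o}s and Hajnal \cite{EH}.

\begin{thm}\label{upper}
There is an absolute constant $C$ such that, for $k\ge2$, every graph $G$ with $n^-(G)\le k$ satisfies
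\[
 n^+(G)\le2^{C\sqrt k\log^2k}.
\]
\end{thm}

\begin{proof}
By \eqref{core}, we may assume that $G$ is nonsingular. By interlacing, its independence number $\alpha$ is at most $k$, its clique number $\omega$ is at most $k+1$, and all its induced subgraphs have $n^-\le k$. Put $d=\lceil2\log(k+1)\rceil$ and $\eta=2^{-d-1}$, and take $\rho$ from Proposition~\ref{pair}.

We claim that, for $0\le j\le d$, every set of at least $(2/\rho)^j$ vertices contains an induced subgraph $H$ of order $2^j$ with $\alpha(H)\omega(H)\ge2^j$. This is clear for $j=0$. Suppose it holds for some $j<d$, and consider a set of at least $(2/\rho)^{j+1}$ vertices. Proposition~\ref{pair} gives disjoint subsets $X,Y$, each of size at least $2(2/\rho)^j$, with at most $\eta|X||Y|$ bad pairs. Here the bad pairs are either the edges or the non-edges between $X$ and $Y$.

At least half of the vertices of $X$ lie in at most $2\eta|Y|$ bad pairs each. Apply the claim to these vertices to get $H_1$. At most $2^{j+1}\eta|Y|\le|Y|/2$ vertices of $Y$ form a bad pair with a vertex of $H_1$. Apply the claim to the rest of $Y$ to get $H_2$. Together, $H_1$ and $H_2$ induce their disjoint union or their join. In either case
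\[
 \alpha\omega\ge\alpha(H_1)\omega(H_1)+\alpha(H_2)\omega(H_2)\ge2^{j+1}
\]
for this subgraph, which proves the claim.

Since $2^d>k(k+1)$, the order of $G$ is less than $(2/\rho)^d=2^{O(\sqrt k\log^2k)}$.
\end{proof}

\begin{cor}
The largest order of a graph with at most $k$ nonpositive eigenvalues is $k^{\omega(1)}$ and $2^{o(k)}$ as $k\to\infty$.
\end{cor}

\begin{proof}
This order is at least that of $G_k$ and at most $p(k)+k$.
\end{proof}

\section{Conclusion}

The function $p(k)$ grows faster than every polynomial and more slowly than every exponential: for large $k$,
\[
 k^{(\log\log k)^c}\le p(k)\le2^{C\sqrt k\log^2k}.
\]
Thus the inequality conjectured in \cite{AEKPT} cannot be repaired by changing its constant or its degree, even for connected reduced graphs. We have not tried to optimize $c$. The two bounds are far apart, and the order of $\log p(k)$ remains open.

\begin{thebibliography}{99}

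\bibitem{ACK} S. Akbari, P. J. Cameron, G. B. Khosrovshahi, Ranks and signatures of adjacency matrices, unpublished manuscript.

\bibitem{AEKPT} S. Akbari, C. Elphick, H. Kumar, S. Pragada, Q. Tang, A new conjecture on the inertia of graphs, \emph{Discrete Math.} 349 (2026) 114953.

\bibitem{CFJK} Z. B. Charles, M. Farber, C. R. Johnson, L. Kennedy-Shaffer, Nonpositive eigenvalues of the adjacency matrix and lower bounds for Laplacian eigenvalues, \emph{Discrete Math.} 313 (2013) 1441--1451.

\bibitem{CL} H. Chen, J. Li, Counterexamples to a conjecture on graph inertia, arXiv:2605.07196 (2026).

\bibitem{EKPS} C. Elphick, H. Kumar, S. Pragada, T. J. Spier, Resolution of a problem of Mohar on non-positive inertia, arXiv:2609.06319 (2026).

\bibitem{EH} P. Erd\H{o}s, A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989) 37--52.

\bibitem{L} S. Lovett, Communication is bounded by root of rank, \emph{J. ACM} 63 (2016), Article 1.

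\bibitem{R} T. Rothvoss, A direct proof for Lovett's bound on the communication complexity of low rank matrices, arXiv:1409.6366 (2014).

\bibitem{T85} A. Torga\v{s}ev, On graphs with a fixed number of negative eigenvalues, \emph{Discrete Math.} 57 (1985) 311--317.

\bibitem{T92} A. Torga\v{s}ev, On the numbers of positive and negative eigenvalues of a graph, \emph{Publ. Inst. Math. (Beograd) (N.S.)} 51(65) (1992) 25--28.

\end{thebibliography}

\end{document}
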